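\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Sb}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rescaled Burkholder functions]{Rescaled Burkholder functions and the norms of perturbed Riesz and Ahlfors--Beurling transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_1,R_2$ be the planar Riesz transforms and $\Sb$ the Ahlfors--Beurling operator. For all $1<p<\infty$ and all real $\sigma,\tau$ we prove
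\[
\|(R_1^2-R_2^2+\sigma I,\ \tau I)\|_{L^p\to L^p}=\|(\Sb+\sigma I,\ \tau I)\|_{L^p\to L^p}=C_p(\sigma,\tau),
\]
where $C_p(\sigma,\tau)$ is an explicit finite-dimensional maximum. For $\tau=0$ it is the largest norm in a one-parameter family of $2\times2$ matrices. This gives the best constant for martingale transforms with multipliers in an arbitrary interval. We show that Burkholder's function, composed with a suitable linear map, is always a sharp majorant, and that its contact points generate extremal laminates. The statement about $\Sb$ uses the recently proved quasiconvexity of Burkholder's function.
\end{abstract}
\maketitle

\section{Introduction}

Few singular integrals have a known $L^p$ norm. Pichorides \cite{Pi} found that of the Hilbert transform $H$, and Hollenbeck, Kalton and Verbitsky \cite{HKV} that of $aI+bH$. Write $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. The identity $\|R_1^2-R_2^2\|_p=p^*-1$ combines the upper bound of Nazarov and Volberg \cite{NV} (see also \cite{BMH}) with the lower bound of Geiss, Montgomery-Smith and Saksman \cite{GMS}. Both rest on Burkholder's theorem on martingale transforms \cite{Bu1}. Iwaniec's conjecture $\|\Sb\|_p=p^*-1$ was recently proved by Agazzi et al.\ \cite{A+}, after Guerra \cite{Gu} had settled the case of real-valued functions.

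Less is known about perturbations of these operators. Boros, Sz\'ekelyhidi and Volberg \cite{BSV}, building on \cite{BJV}, showed that $(R_1^2-R_2^2,\tau I)$ has norm $((p^*-1)^2+\tau^2)^{1/2}$ when $p\ge2$, and when $p<2$ and $\tau$ is small. Ivanisvili \cite{Iv} then solved the underlying martingale problem for $p<2$ and all $\tau$. The linear perturbation $R_1^2-R_2^2+\sigma I$ is singled out in \cite{BSV} as a much harder problem. Ba\~nuelos and Os\k{e}kowski \cite{BO} proved that its norm is $C_{p,\sigma-1,\sigma+1}$, where $C_{p,b,B}$ denotes the best $L^p$ constant for transforms of real martingales by predictable sequences with values in $[b,B]$. To our knowledge this constant has been computed only for $b=-B$, by Burkholder, and for $bB=0$, by Choi \cite{Ch}.

We compute the norm with both perturbations present and with no restriction on the parameters. On a finite probability space, let $\E$ be the averaging operator and let $\e$ be multiplication by a function with values $\pm1$. The operators $I-p\E$ and $I-p'\E$ are inverse to each other. Put
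\begin{equation}\label{eq:C}
T=(I-p\E)\,\e\,(I-p'\E),\qquad
C_p(\sigma,\tau)=\sup\frac{\|(|Tf+\sigma f|^2+\tau^2|f|^2)^{1/2}\|_p}{\|f\|_p},
\end{equation}
where the supremum runs over probability spaces with \emph{at most three points}, over $\e$, and over real $f\ne0$. Our main result, Theorem \ref{t:main}, is that $(R_1^2-R_2^2+\sigma I,\tau I)$ has norm $C_p(\sigma,\tau)$ from $L^p(\C,\C)$ to $L^p(\C,\C^2)$. For the linear perturbation two points suffice:
\begin{equation}\label{eq:two}
C_p(\sigma,0)=\max_{0<\theta<1}\|T_\theta+\sigma I\|,\qquad
T_\theta=\begin{pmatrix}1-2pp'\theta(1-\theta)&2p'(1-\theta)(p\theta-1)\\ 2p\theta(p'\theta-1)&2pp'\theta(1-\theta)-1\end{pmatrix}.
\end{equation}
Here $T_\theta$ acts on $\R^2$ with the norm $(\theta|f_1|^p+(1-\theta)|f_2|^p)^{1/p}$. This determines $C_{p,b,B}$ for all $b<B$. We do not have a closed form for the maximum, but it is easy to work with. For example, we deduce that $C_p(\sigma,0)=p-1+\log\cosh\sigma+o(1)$ as $p\to\infty$.

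The same constant turns out to be the norm of $(\Sb+\lambda I,\tau I)$ whenever $|\lambda|=|\sigma|$, and the planar Leray projection has norm equal to Choi's constant. More generally, for $p\ne2$, laminates decide whether a $p$-homogeneous, frame-indifferent integrand on $\R^{2\times2}$ is quasiconvex at the origin (Theorem \ref{t:morrey}). The three results in this paragraph use the main inequality of the preprint \cite{A+}. The results on Riesz transforms and martingales do not.

For the lower bound, in Section \ref{s:lower}, we use laminates that travel outward along one ray and shed mass in finitely many rank-one directions. Staircase laminates go back to Faraco \cite{Fa}, and their continuous version to Kirchheim (see \cite{KMS}). The laminate of \cite{BSV} corresponds to $\theta=1/2$ in \eqref{eq:two}. Two-point formulas of a similar flavour occur in Strzelecki's work on Hardy-type operators \cite{St}.

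The main step is in Section \ref{s:comparison}. We construct no new Bellman function. Instead we optimize over linear changes of variables in Burkholder's function. As in John's theorem on extremal ellipsoids, the first-order condition is a decomposition of the identity over contact points. This decomposition is exactly what is needed to build one of the laminates above, so the two bounds match. For \emph{isotropic} integrands, where no change of variables is needed, the extremal role of Burkholder's function was observed by Astala, Iwaniec, Prause and Saksman \cite{AIPS} and by Guerra and Kristensen \cite{GK}. We also show that the majorization passes from real numbers to Hilbert spaces with no loss. The upper bounds follow in Section \ref{s:upper}.

\section{Lower Bound Estimate}\label{s:lower}

\subsection{Laminates and gradients}

Throughout, $\M$ is either $\R^{2\times2}$ or the space $\D$ of diagonal matrices, and we identify $\diag(x,y)$ with $(x,y)$. We call $V$ \emph{homogeneous} if $V(tA)=t^pV(A)$ for $t\ge0$.

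\begin{defi}
A \emph{splitting} replaces a mass $m\delta_A$ by $m(s\delta_{A'}+(1-s)\delta_{A''})$, where $0\le s\le1$, $A=sA'+(1-s)A''$ and $\operatorname{rank}(A'-A'')\le1$. A \emph{prelaminate in $\M$} is a measure obtained from a Dirac mass by finitely many splittings inside $\M$.
\end{defi}

The next lemma is standard; see \cite{MS}, \cite{Ki} and \cite[Section 2.1]{BSV}.

\begin{lemma}\label{l:realize}
Let $\nu$ be a prelaminate in $\M$ with barycenter $0$, and let $\mathbb D$ be the unit disc. There are $f_j\in C_c^\infty(\mathbb D,\R^2)$ such that $\frac1\pi\int_{\mathbb D}V(Df_j)\to\int V\,d\nu$ for every continuous $V$ on $\R^{2\times2}$. If $\M=\D$, one can take $f_j=\nabla u_j$ with $u_j\in C_c^\infty(\mathbb D)$.
\end{lemma}

\subsection{Laminates and lower bounds}

\begin{defi}
A \emph{generator in $\M$} is a random matrix $Z$ with finitely many values, all in $\M$ and of rank at most one. We write $Z^\sharp=p\,\E Z-Z$.
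\end{defi}

\begin{theorem}\label{t:laminate}
Let $V$ be continuous and homogeneous on $\M$. Suppose that $\int V\,d\nu\le0$ for every prelaminate $\nu$ in $\M$ with barycenter $0$. Then $\E V(Z^\sharp)\le0$ for every generator $Z$ in $\M$.
\end{theorem}

To apply this, define on $\D$
\begin{equation}\label{eq:phi}
\Phi_0(x,y)=\bigl(|x-y+\sigma(x+y)|^2+\tau^2|x+y|^2\bigr)^{p/2},\qquad \Psi_0(x,y)=|x+y|^p.
\end{equation}
Every generator in $\D$ has the form $Z=\diag(d\,1_{\{\e=1\}},d\,1_{\{\e=-1\}})$ with $d$ real. If $f=(I-p\E)d$, then $Z^\sharp=(x,y)$ satisfies $x+y=-f$ and $x-y=-Tf$. Hence
\begin{equation}\label{eq:CZ}
C_p(\sigma,\tau)^p=\sup_Z\frac{\E\Phi_0(Z^\sharp)}{\E\Psi_0(Z^\sharp)},
\end{equation}
where $Z$ runs over the nonzero generators in $\D$ with at most three values.

\begin{corollary}\label{c:lower}
The operator $(R_1^2-R_2^2+\sigma I,\tau I)$, restricted to real functions, has $L^p$ norm at least $C_p(\sigma,\tau)$. The same lower bound holds for $(\Sb+\sigma I,\tau I)$.
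\end{corollary}

\begin{proof}
Let $N$ be the first norm. For real $u\in C_c^\infty$ we have $(R_1^2-R_2^2)\Delta u=u_{22}-u_{11}$. After exchanging the coordinates this gives $\int(\Phi_0-N^p\Psi_0)(u_{11},u_{22})\le0$. By Lemma \ref{l:realize}, Theorem \ref{t:laminate} applies to $\Phi_0-N^p\Psi_0$, and \eqref{eq:CZ} yields $N\ge C_p(\sigma,\tau)$. For real $\varphi$, the real part of $\Sb\varphi$ is $(R_2^2-R_1^2)\varphi$, which gives the second claim.
\end{proof}

\begin{remark}
Let $p=3/2$, $\sigma=0$ and $\tau^2=2=p^*-1$. Let $Z$ take the values $(0,0)$, $(\frac32,0)$, $(0,\frac32)$ with probabilities $\frac19,\frac49,\frac49$. The ratio in \eqref{eq:CZ} is then $(2^{3/4}+11^{3/4})/2>3.86$, whereas $((p^*-1)^2+\tau^2)^{p/2}=6^{3/4}<3.84$. So the range $\tau^2\le p^*-1$ stated in the 2011 arXiv version of \cite{BSV} is slightly too large. This agrees with the threshold found in \cite{Iv}.
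\end{remark}

\subsection{Proof of Theorem \ref{t:laminate}}

Let $Z=Z_i$ with probability $\mu_i$, $i=1,\dots,m$, and let $A_0=p\,\E Z$. For $h>0$ put $A_i=A_{i-1}+hp\mu_iZ_i$, so that $A_m=(1+h)A_0$. Each identity
\[
A_{i-1}=\frac1{1+hp\mu_i}A_i+\frac{hp\mu_i}{1+hp\mu_i}(A_{i-1}-Z_i)
\]
is a splitting. Performing them in turn, we replace $\delta_{A_0}$ by $q\,\delta_{(1+h)A_0}+\rho$, where
\[
q=\prod_i(1+hp\mu_i)^{-1},\qquad \int V\,d\rho=hp\,\E V(Z^\sharp)+o(h).
\]
Repeat the construction, dilated by $1+h$, at the point $(1+h)A_0$, and so on. After $N$ rounds we have a prelaminate $\nu_{h,N}$ with barycenter $A_0$ and
\[
\int V\,d\nu_{h,N}=r^NV(A_0)+(1+r+\dots+r^{N-1})\int V\,d\rho,\qquad r=q(1+h)^p=1+O(h^2).
\]
For $N=\lfloor L/h\rfloor$ and $h\to0$ this tends to $V(A_0)+pL\,\E V(Z^\sharp)$.

Write $A_0=A'+A''$ with $A',A''\in\M$ of rank at most one. Then $\frac12\delta_{-A'}+\frac14\delta_{A'-A''}+\frac14\nu_{h,N}$ is a prelaminate with barycenter $0$. By hypothesis, $pL\,\E V(Z^\sharp)$ is therefore bounded above independently of $L$. Letting $L\to\infty$ finishes the proof. \qed

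\section{Comparison with Burkholder functions}\label{s:comparison}

For $p=2$ the operator $I-2\E$ is an isometric involution. So $C_2(\sigma,\tau)^2=(1+|\sigma|)^2+\tau^2$, and \eqref{eq:two} holds. In this section $p\neq2$, and we put $\epsilon_p=\operatorname{sign}(p-2)$.

\subsection{Properties of Burkholder's function}

Write a real-linear map of $\C$ as $Az=a_+z+a_-\bar z$. Its operator norm is $|A|=|a_+|+|a_-|$, and $\det A=|a_+|^2-|a_-|^2$. Put $\omega(s,t)=(s+t)^{p-1}(t-(p-1)s)$ for $s,t\ge0$, and
\begin{equation}\label{eq:W}
W(A)=\epsilon_p\,\omega(|a_-|,|a_+|)=\epsilon_p\,\tfrac p2|A|^{p-2}\det A-\bigl|1-\tfrac p2\bigr|\,|A|^p.
\end{equation}
This is Burkholder's function. It is concave along rank-one lines \cite{Bu1,BM}, and $W(RA)=W(A)$ for every rotation $R$. We need two further properties.

\smallskip
\noindent(W1) \emph{$W$ is $C^1$ where $a_+\ne0$. If $a_+=0$ and $A\ne0$, then, as $h\downarrow0$,}
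\[
W(A\pm hI)=W(A)-p|p-2|\,|A|^{p-1}h+o(h).
\]
Indeed, $\omega_s(0,t)=0$ and $\omega_t(s,0)=-p(p-2)s^{p-1}$.

\smallskip
\noindent(W2) \emph{Let $P=I-\zeta\,n\otimes n$ with $|n|=1$ and $0\le\zeta<2$. Then $W(P)=\epsilon_p(1-p\zeta/2)$, and for every matrix $E$,}
\[
\frac d{dt}\Big|_{t=0}W(P(I+tE))=\langle J(P),E\rangle,\qquad
J(P)=\epsilon_p\,\tfrac p2\bigl[(1-(p-1)\zeta)I+(p-2)\zeta\,n\otimes n\bigr].
\]
For $\zeta>0$ this follows from \eqref{eq:W}, because the derivatives of $|P(I+tE)|$ and of $\det(P(I+tE))$ are $\langle I-n\otimes n,E\rangle$ and $(1-\zeta)\tr E$. The case $\zeta=0$ follows by continuity.

\subsection{The best change of variables produces a laminate}

\begin{defi}
A function $V$ on $\M$ is \emph{admissible} if it is continuous and homogeneous, and $V(RA)=V(A)$ for all rotations $R\in\M$. For $\M=\D$ the last condition says that $V$ is even.
\end{defi}

\begin{theorem}\label{t:compare}
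Let $\Phi,\Psi$ be admissible $C^1$ functions on $\M$, and let $A_0\in\M$ be invertible with $\Phi(A_0)>0$. Suppose that $\Psi\ge0$ vanishes exactly at the matrices $tRA_0$, where $t\ge0$ and $R\in\M$ is a rotation. Then there are $c\in\R$, an invertible $Q\in\M$ and a generator $Z$ in $\M$ such that:
\begin{enumerate}
\item $\Phi(A)-c\Psi(A)\le W(AQ)$ for all $A\in\M$, with equality at every value of $Z^\sharp$;
\item $\E\Psi(Z^\sharp)>0$ and $\E\Phi(Z^\sharp)=c\,\E\Psi(Z^\sharp)$;
\item $p\,\E ZQ=I$, and every value of $ZQ$ has the form $\zeta\,n\otimes n$ with $|n|=1$ and $0\le\zeta<2$.
\end{enumerate}
The generator has at most three values if $\M=\D$, and at most four if $\M=\R^{2\times2}$.
\end{theorem}

\begin{proof}
\emph{Step 1: minimization.} Let $\Sigma$ be the closed set of pairs $(c,Q)\in\R\times\M$ for which the inequality in (1) holds. It is not empty. Indeed, $W(\diag(1,\epsilon_p))>0$, so $Q=tA_0^{-1}\diag(1,\epsilon_p)$ satisfies $W(A_0Q)>\Phi(A_0)$ for large $t$. On the unit sphere we then have $\Phi<W(\cdot\,Q)$ near the zero set of $\Psi$, and a large $c$ takes care of the rest.

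For $(c,Q)\in\Sigma$ and $A=\diag(1,0)$ or $\diag(0,1)$, formula \eqref{eq:W} gives
\begin{equation}\label{eq:Qbound}
\bigl|1-\tfrac p2\bigr|\,|AQ|^p\le c\Psi(A)-\Phi(A),
\end{equation}
and $\Psi(A)>0$. Thus $c$ is bounded below on $\Sigma$, and $Q$ is bounded when $c$ is bounded above. Fix $(c,Q)\in\Sigma$ with $c$ minimal. Since $W(A_0Q)\ge\Phi(A_0)>0$, formula \eqref{eq:W} shows that
\begin{equation}\label{eq:sign}
\epsilon_p\det(A_0Q)>0.
\end{equation}
In particular $Q$ is invertible.

\emph{Step 2: the contact set.} Put $V(P)=(\Phi-c\Psi)(PQ^{-1})$, so that $V\le W$ on $\M$. Let
\[
K=\{P\in\M:|P|=1,\ V(P)=W(P)\}.
\]
By (W1), the differentiable function $V$ cannot touch $W$ from below at a point of the unit sphere with $a_+=0$. Hence $W$ is $C^1$ near $K$. By the singular value decomposition, each $P\in K$ equals $R(I-\zeta\,n\otimes n)$, with $0\le\zeta<2$ and with the rotation $R$ and the projection $n\otimes n$ in $\M$. By invariance, $I-\zeta\,n\otimes n$ also lies in $K$, and it has the same value of $J(P):=P^{T}DW(P)$. So $J(K)$ is a compact set of symmetric matrices in $\M$, given by (W2).

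We claim that $0$ lies in the convex hull of $J(K)$. Otherwise there is $E\in\M$ with $\langle J(P),E\rangle>0$ for all $P\in K$. For small $t>0$ we then have $W(P(I+tE))>V(P)$ on the whole unit sphere of $\M$. Near $K$ this holds because the derivative in $t$ is positive, and away from $K$ it holds by continuity. So after replacing $Q$ by $Q(I+tE)$ we could decrease $c$, contrary to minimality.

\emph{Step 3: the generator.} The symmetric matrices in $\M$ form a space of dimension two or three. By Carath\'eodory's theorem there is a random matrix $Z_0=\zeta\,n\otimes n$, with at most three or four values respectively, such that $I-Z_0\in K$ and
\[
(1-(p-1)\E\zeta)\,I+(p-2)\,\E Z_0=0.
\]
Taking traces gives $\E\zeta=2/p$. Since $p\neq2$, it follows that $p\,\E Z_0=I$. Put $Z=Z_0Q^{-1}$. Then $Z^\sharp=(I-Z_0)Q^{-1}$, so (1) and (3) hold, and
\[
\E(\Phi-c\Psi)(Z^\sharp)=\E W(I-Z_0)=\epsilon_p\bigl(1-\tfrac p2\E\zeta\bigr)=0.
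\]
Finally, suppose that $\E\Psi(Z^\sharp)=0$. Then all values of $Z^\sharp$ are nonzero zeros of $\Psi$, so $\E\Phi(Z^\sharp)>0$. This contradicts the last display.
\end{proof}

Apply the theorem on $\D$ to $\Phi_0$, $\Psi_0$ and $A_0=\diag(1,-1)$. The function $W(\cdot\,Q)$ is rank-one concave and vanishes at $0$. So Theorem \ref{t:laminate} applies to $\Phi_0-c\Psi_0$, and \eqref{eq:CZ} gives $C_p(\sigma,\tau)^p\le c$. Together with (2) this shows that
\begin{equation}\label{eq:cC}
c=C_p(\sigma,\tau)^p,\quad\text{and the supremum in \eqref{eq:C} is attained.}
\end{equation}

\subsection{From real numbers to Hilbert spaces}

Let $\HH$ be a separable real Hilbert space. A quadratic form in $(X,Y)\in\R^2$ extends to $\HH\times\HH$ when we replace $X^2,XY,Y^2$ by $|X|^2,\langle X,Y\rangle,|Y|^2$.

\begin{lemma}\label{l:hilbert}
Let $F,G$ be nonnegative quadratic forms. If $G^{p/2}-F^{p/2}\le\epsilon_p\,\omega(|X|,|Y|)$ on $\R^2$, then the same inequality holds on $\HH\times\HH$.
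\end{lemma}

\begin{proof}
Put $q=p/2$. If $p<2$, exchange the names of $F$ and $G$. In both cases the inequality then reads $\epsilon_p(D-\omega)\le0$, where $D=G^q-F^q$.

Fix $|X|,|Y|>0$ and let $\langle X,Y\rangle$ vary over $[-|X||Y|,|X||Y|]$. On this interval $\omega$ is constant, while $F$ and $G$ are affine and nonnegative. The endpoints are covered by the hypothesis. So it suffices to treat a point where $\epsilon_pD$ is maximal, assuming that the maximum is not attained at an endpoint. Then $D$ is not monotone. Hence $F$ and $G$ are both nonconstant, and so they are positive in the interior. At the maximum, $\kappa:=G'G^{q-1}=F'F^{q-1}\ne0$ and
\[
0\ge\epsilon_pD''=q|q-1|\,\kappa^2\,(G^{-q}-F^{-q}).
\]
Thus $\rho:=F/G\le1$ at this point.

We now use a rank-one decomposition familiar from the S-lemma. Take an orthonormal basis of the plane spanned by $X$ and $Y$, and let $(X_i,Y_i)\in\R^2$, $i=1,2$, be the coordinates. A subscript $i$ will denote evaluation at $(X_i,Y_i)$. The numbers $F_i-\rho G_i$ add up to zero, and they are exchanged when the basis turns through a right angle. So we can choose the basis to make both vanish. Then $D_i=(1-\rho^q)G_i^q\ge0$ and
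\[
D^{1/q}=D_1^{1/q}+D_2^{1/q},\qquad (|X|^2,|Y|^2)=(X_1^2,Y_1^2)+(X_2^2,Y_2^2).
\]
Consider the $1$-homogeneous function $\Omega(S,S')=\max\{\omega(\sqrt S,\sqrt{S'}),0\}^{1/q}$. For $s=\sqrt S<1/(p-1)$,
\[
\partial_S\Omega(S,1)=-(p-1)\Bigl(\frac{1+s}{1-(p-1)s}\Bigr)^{1-2/p}.
\]

If $p>2$, this derivative decreases. So $\Omega$ is concave, hence superadditive, on the convex cone $\{S'\ge(p-1)^2S\}$, which is the set where $\omega\ge0$. Both points $(X_i^2,Y_i^2)$ lie in this cone, since $\omega_i\ge D_i\ge0$. Therefore $D^{1/q}\le\Omega_1+\Omega_2\le\Omega=\omega^{1/q}$.

If $p<2$, the derivative increases to $0$, and $\Omega(S,1)=0$ for larger $S$. So $\Omega$ is convex, hence subadditive, on the whole quadrant. Since $\max\{\omega_i,0\}\le D_i$, we get $\Omega\le\Omega_1+\Omega_2\le D^{1/q}$, and thus $\omega\le D$.
\end{proof}

For $X,Y\in\HH$ write Burkholder's function in its usual form,
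\[
U(X,Y)=(|X|+|Y|)^{p-1}\bigl(|Y|-(p^*-1)|X|\bigr).
\]
The formulas \eqref{eq:phi} also make sense for vectors.

\begin{theorem}\label{t:major}
There are $k_1,k_2>0$ such that, for all $x,y\in\HH$,
\begin{equation}\label{eq:major}
\Phi_0(x,y)-C_p(\sigma,\tau)^p\,\Psi_0(x,y)\le U(k_1x+k_2y,\ k_1x-k_2y).
\end{equation}
\end{theorem}

\begin{proof}
Let $Q=\diag(q_1,q_2)$ be given by Theorem \ref{t:compare}. By \eqref{eq:cC}, for real $x,y$ the left side is at most $\epsilon_p\,\omega(|X|,|Y|)$, where $X=(q_1x-q_2y)/2$ and $Y=(q_1x+q_2y)/2$. This change of variables is invertible, so Lemma \ref{l:hilbert} extends the inequality to $\HH$.

By \eqref{eq:sign}, $\epsilon_pq_1q_2<0$. For $p>2$ we have $q_1q_2<0$ and $\omega(|X|,|Y|)=U(X,Y)$. For $p<2$ we have $q_1q_2>0$ and $-\omega(|X|,|Y|)=(p-1)U(Y,X)$. In both cases we obtain \eqref{eq:major}, with $(k_1,k_2)$ a positive multiple of $(|q_1|,|q_2|)$.
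\end{proof}

\subsection{Why two points suffice when $\tau=0$}

\begin{theorem}\label{t:two}
Formula \eqref{eq:two} holds.
\end{theorem}

\begin{proof}
The matrix $T_\theta$ is the operator $T$ of \eqref{eq:C} for the weights $(\theta,1-\theta)$ and $\e=(1,-1)$. The adjoint of $T$ is the corresponding operator for the exponent $p'$. So both sides of \eqref{eq:two} are invariant under $p\mapsto p'$, and we may assume $p>2$. We show that the generator $Z$ of Theorem \ref{t:compare} has exactly two values, one on each axis.

Write $\Phi_0=|g|^p$ and $\Psi_0=|f|^p$, with $f=x+y$ and $g=Bx+by$. The entries of $Q$ have opposite signs. We may exchange $x$ and $y$ and change the sign of $g$. So we may assume that $B>b$ and that the majorant is
\[
M(x,y)=\kappa\,W(x,-y/k),\qquad \kappa>0,\quad 0<k\le1.
\]
Let $D=M-|g|^p+c|f|^p\ge0$. Since $M<0$ on the axes away from the origin, $c>\max\{|b|,|B|\}^p$. Consider the two arms, for $0\le\zeta<2$:
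\begin{align*}
\Gamma_1(\zeta)&=(1-\zeta,-k), & f&=1-k-\zeta, & g&=Bf+(B-b)k,\\
\Gamma_2(\zeta)&=(1,-k(1-\zeta)), & f&=1-k+k\zeta, & g&=bf+B-b.
\end{align*}
Put $D_i=D\circ\Gamma_i$. Up to a common scalar factor, the values of $Z^\sharp$ are zeros of $D$ on these arms. By (3) of Theorem \ref{t:compare}, each arm carries a value with $\zeta>0$. It is therefore enough to prove that each $D_i$ has only one zero.

By (W2), $M$ is affine on each arm. Hence $D_1''$ and $D_2''$ are positive multiples of
\[
c|f|^{p-2}-B^2|g|^{p-2}\qquad\text{and}\qquad c|f|^{p-2}-b^2|g|^{p-2}.
\]
Along the whole line containing its arm, each expression vanishes at most twice. The set where it is negative is either empty or a bounded interval containing the point $f=0$. At a zero of $D_i$ we have $\nabla D=0$ and $D_i''\ge0$. Two zeros of $D_i$ must therefore lie on opposite sides of this interval, so $f$ has opposite signs at them. Since $f\ge0$ on $\Gamma_2$, the function $D_2$ has exactly one zero $\eta>0$.

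Suppose that $D_1$ has two zeros $\zeta_1<\zeta_2$. Then it has no others, $B\ne0$, and the corresponding values of $f$ satisfy $f_1>0>f_2$.

\emph{Case 1: $|b|\le B$.} Let $z_1$ be the value of $g/f$ at $\Gamma_1(\zeta_1)$. Then $z_1>B$, and $B^2z_1^{p-2}\le c$ because $D_1''(\zeta_1)\ge0$. By the formulas for $g$, we have $b\le g/f\le z_1$ on $\Gamma_1([0,\zeta_1])$ and on all of $\Gamma_2$. Hence $D_1$ is convex on $[0,\zeta_1]$ and $D_2$ is strictly convex. It follows that $\delta:=D(1,-k)>0$, that $\zeta_1>0$, and that
\[
-D_1'(0)\ge\delta/\zeta_1,\qquad -D_2'(0)>\delta/\eta.
\]
Euler's identity gives $-D_1'(0)-D_2'(0)=p\delta$. So $1/\zeta_1+1/\eta<p$.

On the other hand, let $\mu_i$ be the probability that $Z^\sharp$ gives to the arm $\Gamma_i$. The identity $p\,\E ZQ=I$ implies $p\mu_1\zeta_1\le1$ and $p\mu_2\eta=1$. Since $\mu_1+\mu_2=1$, we get $1/\zeta_1+1/\eta\ge p$, a contradiction.

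\emph{Case 2: $b<-B$.} Let $\psi(t)=|t|^{p-2}t$. By (W2), the equation $\nabla D=0$ on $\Gamma_1$ reads
\[
B\psi(g)-c\psi(f)=\frac\kappa2,\qquad b\psi(g)-c\psi(f)=-\frac\kappa{2k}\bigl(1-(p-1)\zeta\bigr).
\]
Eliminating $\psi(g)$, we find that $f_1$ and $f_2$ both solve
\[
\frac{2k(B-b)c}{\kappa}\,\psi(f)=B(p-1)f+\gamma,\qquad \gamma=bk+B-B(p-1)(1-k).
\]
Since $\psi$ is increasing, $B>0$. Then $\gamma<-B(p-2)(1-k)\le0$. Dividing the equation by $f$, we obtain $f_1<|f_2|$. So the midpoint $m=(f_1+f_2)/2$ is negative.

Put $r=(f_1-f_2)/2$ and $h=(B-b)k/B>0$, so that $g=B(f+h)$ on $\Gamma_1$. Since $D_1$ and $D_1'$ vanish at $\zeta_1$ and $\zeta_2$, the function $D_1''$ is orthogonal to affine functions on $[\zeta_1,\zeta_2]$. That is,
\[
B^pI_j(m+h)=c\,I_j(m)\quad(j=0,1),\qquad\text{where}\quad I_j(t)=\int_{-r}^rs^j|t+s|^{p-2}\,ds.
\]
The function $I_0(t)$ is even and increases with $|t|$. As $c>B^p$, we get $|m+h|>|m|$, and hence $m+h>0$. The function $I_1(t)$ has the sign of $t$, so $m>0$. This is again a contradiction.
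\end{proof}

\begin{prop}
For fixed $\sigma$, we have $C_p(\sigma,0)=p-1+\log\cosh\sigma+o(1)$ as $p\to\infty$.
\end{prop}

\begin{proof}
Taking $\theta=1/2$ and $f=\e$ gives $Tf=1-p$. Therefore
\[
C_p(\sigma,0)^p\ge\tfrac12\bigl(|p-1+\sigma|^p+|p-1-\sigma|^p\bigr)\ge(p-1)^p,
\]
and the first inequality is the required lower bound.

For the upper bound take extremal $\theta$ and $f$, with $\|f\|_p=1$. Put $m=\E f$, $d=f-p'm$ and $n=\E(\e d)$. We may assume $n\ge0$. Then $Tf+\sigma f=r-pn$, where $r=\e d+\sigma f$ satisfies $\|r\|_p\le3+|\sigma|$. Also
\[
n^2\le\E d^2=\E f^2-\bigl(1-(p-1)^{-2}\bigr)m^2\le1.
\]
Since $C_p(\sigma,0)\ge p-1$, we get $n\to1$. Hence $m\to0$ and $\E(\e d-1)^2\to0$. It follows that $\E(f-\e)^2\to0$, that $\theta\to1/2$, and that $r\to1+\sigma\e$ at both points. For large $p$ we conclude that $C_p(\sigma,0)\le\|p-r\|_p=p\,(e^{-1}\cosh\sigma+o(1))^{1/p}$.
\end{proof}

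For $\sigma=1$, after dividing by $2$, this recovers the first two terms $\frac p2+\frac12\log\frac{1+e^{-2}}2$ of Choi's expansion \cite{Ch}.

\section{Upper Bound Estimate}\label{s:upper}

\subsection{Background and notation}

Let $X,Y$ be $\HH$-valued c\`adl\`ag martingales. We call $Y$ \emph{differentially subordinate} to $X$ if $[X]_t-[Y]_t$ is nonnegative and nondecreasing, with the convention $[X]_0=|X_0|^2$. We quote two inequalities for $U$.

The first is the inequality behind Burkholder's theorem. If $Y$ is differentially subordinate to $X$ and $X$ is bounded in $L^p$, then $Y$ is bounded in $L^p$ and
\begin{equation}\label{eq:BW}
\E\,U(X_t,Y_t)\le0\qquad(t\ge0).
\end{equation}
See \cite{Bu2} for discrete time, \cite{BW} for continuous paths and \cite{Wa} for the general case.

The second is \cite[Corollary 2]{A+}, taken at the matrix $0$. For every $f\in C_c^\infty(\C,\C)$,
\begin{equation}\label{eq:Iw}
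\int_\C U(\bar\partial f,\partial f)\le0.
\end{equation}
Since $f$ may be replaced by $\bar f$, this is equivalent for $p\neq2$ to $\int_\C W(Df)\le0$.

\subsection{The martingale estimate}

\begin{theorem}\label{t:mart}
Let $1<p<\infty$ and $\sigma,\tau\in\R$. If $Y$ is differentially subordinate to $X$ and $X$ is bounded in $L^p$, then
\[
\bigl\|(|Y_t+\sigma X_t|^2+\tau^2|X_t|^2)^{1/2}\bigr\|_p\le C_p(\sigma,\tau)\,\|X_t\|_p.
\]
\end{theorem}

\begin{proof}
For $p=2$ this follows from $\|Y_t\|_2\le\|X_t\|_2$. Otherwise put $x=(X+Y)/2$ and $y=(X-Y)/2$. Let $X'=k_1x+k_2y$ and $Y'=k_1x-k_2y$, with $k_1,k_2$ from Theorem \ref{t:major}. Then
\[
[X']-[Y']=k_1k_2\,([X]-[Y]),
\]
so $Y'$ is differentially subordinate to $X'$. Take expectations in \eqref{eq:major} and apply \eqref{eq:BW} to $(X',Y')$.
\end{proof}

\subsection{From martingales to Riesz transforms}\label{ss:riesz}

We use the heat martingales of \cite{BMH}. For $\varphi\in C_c^\infty(\C,\C)$ let $\varphi_t=e^{t\Delta/2}\varphi$. Let $\mathsf B$ be planar Brownian motion started at $z$, and let $\Lambda=\diag(-1,1)$. For $0\le t\le L$ put
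\[
X_t=\int_0^t\nabla\varphi_{L-s}(\mathsf B_s)\cdot d\mathsf B_s,\qquad
Y_t=\int_0^t\Lambda\nabla\varphi_{L-s}(\mathsf B_s)\cdot d\mathsf B_s.
\]
Then $[X]=[Y]$ and $X_L=\varphi(\mathsf B_L)-\varphi_L(z)$. Lebesgue measure is invariant for $\mathsf B$, and $\|\varphi_L\|_p\to0$. Hence $\int\E^z|X_L|^p\,dz\to\|\varphi\|_p^p$ as $L\to\infty$. For $\psi\in C_c^\infty(\C,\C)$, It\^o's isometry and Plancherel's theorem give
\[
\int\E^z[Y_L\,\psi(\mathsf B_L)]\,dz=\int_0^L\!\!\int\Lambda\nabla\varphi_t\cdot\nabla\psi_t\,dz\,dt\ \longrightarrow\ \int\psi\,(R_1^2-R_2^2)\varphi .
\]
In the same way, $\int\E^z[X_L\,\psi(\mathsf B_L)]\,dz\to\int\psi\varphi$. Now apply Theorem \ref{t:mart} for each $z$, and H\"older's inequality for the measure $d\mathbb P^z\,dz$. We obtain
\[
\Bigl|\int\psi_1\,(R_1^2-R_2^2+\sigma I)\varphi+\tau\psi_2\,\varphi\Bigr|\le C_p(\sigma,\tau)\,\|\varphi\|_p\,\bigl\|(|\psi_1|^2+|\psi_2|^2)^{1/2}\bigr\|_{p'}.
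\]
By duality, $(R_1^2-R_2^2+\sigma I,\tau I)$ has norm at most $C_p(\sigma,\tau)$. Real $\varphi$ give real martingales, so Corollary \ref{c:lower} also shows that the constant in Theorem \ref{t:mart} is best possible, already for $\HH=\R$.

\subsection{Main results}

\begin{theorem}\label{t:main}
Let $1<p<\infty$, let $\sigma,\tau\in\R$, and let $\lambda\in\C$ with $|\lambda|=|\sigma|$. As operators from $L^p(\C,\C)$ to $L^p(\C,\C^2)$,
\[
\|(R_1^2-R_2^2+\sigma I,\ \tau I)\|=\|(\Sb+\lambda I,\ \tau I)\|=C_p(\sigma,\tau).
\]
For $\tau=0$ the constant is given by \eqref{eq:two}.
\end{theorem}

\begin{proof}
The Riesz transforms are covered by Corollary \ref{c:lower} and Section \ref{ss:riesz}, and the last sentence is Theorem \ref{t:two}.

Conjugating $\Sb$ by a rotation of the plane multiplies it by an arbitrary unimodular constant. So we may take $\lambda=\sigma$, and Corollary \ref{c:lower} gives the lower bound. For $p=2$ the upper bound follows from $\|\Sb\|_2=1$.

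Let $p\neq2$ and $f\in C_c^\infty(\C,\C)$. Put $x=\frac12\partial_1f$ and $y=\frac i2\partial_2f$, so that $x+y=\bar\partial f$ and $x-y=\partial f=\Sb\bar\partial f$. For $\tilde f(s,t)=f(k_1s,k_2t)$ we have
\[
\bar\partial\tilde f=k_1x+k_2y,\qquad\partial\tilde f=k_1x-k_2y,
\]
with the right sides evaluated at $(k_1s,k_2t)$. Integrate \eqref{eq:major} with $\HH=\C$, and apply \eqref{eq:Iw} to $\tilde f$. This proves the upper bound on the functions $\bar\partial f$, which are dense in $L^p$.
\end{proof}

\begin{corollary}
Let $1<p<\infty$ and $b<B$. Then
\[
C_{p,b,B}=\max_{0<\theta<1}\Bigl\|\frac{B-b}2\,T_\theta+\frac{B+b}2\,I\Bigr\|,
\]
with the matrix norm of \eqref{eq:two}. This number is the $L^p(\R^d)$ norm of $\sum a_{ij}R_iR_j$ for every $d\ge2$ and every real symmetric matrix $(a_{ij})$ with extreme eigenvalues $b$ and $B$.
\end{corollary}

\begin{proof}
Ba\~nuelos and Os\k{e}kowski \cite{BO} proved that every such operator has norm $C_{p,b,B}$. In the plane, $-bR_1^2-BR_2^2=\frac{B-b}2(R_1^2-R_2^2)+\frac{B+b}2I$. Apply Theorem \ref{t:main}.
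\end{proof}

\begin{corollary}
The Leray projection onto divergence-free fields has norm $\frac12C_p(1,0)$ on $L^p(\R^2,\R^2)$. This is Choi's constant $C_{p,0,1}$.
\end{corollary}

\begin{proof}
The first component of the projection of $(\varphi,0)$ is $-R_2^2\varphi=\frac12(R_1^2-R_2^2+I)\varphi$. So Corollary \ref{c:lower} gives the lower bound.

For the upper bound we may assume $p\ne2$. Identify $\R^2$ with $\C$. By density it suffices to consider fields $x+y$, where $x=i\bar\partial v$ and $y=\bar\partial w$ with real $v,w\in C_c^\infty$. Here $x$ is divergence free and $y$ is a gradient. The map $f=k_2w+ik_1v$ satisfies $\bar\partial f=k_1x+k_2y$ and $|\partial f|=|k_1x-k_2y|$. Thus \eqref{eq:major} with $\sigma=1$, $\tau=0$, together with \eqref{eq:Iw}, gives $\|2x\|_p\le C_p(1,0)\|x+y\|_p$.
\end{proof}

We close with the general principle behind these results.

\begin{theorem}\label{t:morrey}
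Let $1<p<\infty$, $p\ne2$. Let $V:\R^{2\times2}\to\R$ be continuous and homogeneous, with $V(RA)=V(A)$ for all rotations $R$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\int V(Df)\le0$ for all $f\in C_c^\infty(\R^2,\R^2)$;
\item[(b)] $\int V\,d\nu\le0$ for all prelaminates $\nu$ with barycenter $0$;
\item[(c)] $\E V(Z^\sharp)\le0$ for all generators $Z$ with at most four values;
\item[(d)] there is $Q\in\R^{2\times2}$ such that $V(A)\le W(AQ)$ for all $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{l:realize} gives (a)$\Rightarrow$(b), and Theorem \ref{t:laminate} gives (b)$\Rightarrow$(c).

Assume (d). If $Q$ is singular, then $V\le0$ by \eqref{eq:W}. Otherwise apply \eqref{eq:Iw} to $z\mapsto f(Qz)$. In both cases (a) follows.

Assume (c), and suppose first that $V$ is $C^1$. If $V\le0$, take $Q=0$. Otherwise choose an invertible $A_0$ with $V(A_0)>0$. Apply Theorem \ref{t:compare} with $\Phi=V$ and $\Psi(A)=|a_-(AA_0^{-1})|^p$. By (c) and conclusion (2) of that theorem, $c\le0$. Hence $V\le V-c\Psi\le W(\cdot\,Q)$.

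For general $V$ and $\delta>0$, choose an admissible $C^1$ function $V_\delta$ with $V-\delta|A|^p\le V_\delta\le V$. To obtain one, approximate on the Euclidean unit sphere, average over rotations and extend homogeneously. Each $V_\delta$ satisfies (c), so $V_\delta\le W(\cdot\,Q_\delta)$ for some $Q_\delta$. As in \eqref{eq:Qbound}, the matrices $Q_\delta$ stay bounded as $\delta\to0$. Any limit point satisfies (d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A+} A. Agazzi, K. Astala, R. Ba\~nuelos, et al., \emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{AIPS} K. Astala, T. Iwaniec, I. Prause, E. Saksman, \emph{A hunt for sharp $L^p$-estimates and rank-one convex variational integrals}, Filomat 29 (2015).

\bibitem{BM} A. Baernstein II, S. Montgomery-Smith, \emph{Some conjectures about integral means of $\partial f$ and $\bar\partial f$}, in: Complex Analysis and Differential Equations (Uppsala, 1997), Uppsala Univ., 1999.

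\bibitem{BMH} R. Ba\~nuelos, P. M\'endez-Hern\'andez, \emph{Space-time Brownian motion and the Beurling--Ahlfors transform}, Indiana Univ. Math. J. 52 (2003).

\bibitem{BO} R. Ba\~nuelos, A. Os\k{e}kowski, \emph{Martingales and sharp bounds for Fourier multipliers}, Ann. Acad. Sci. Fenn. Math. 37 (2012); arXiv:1111.7212.

\bibitem{BW} R. Ba\~nuelos, G. Wang, \emph{Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms}, Duke Math. J. 80 (1995).

\bibitem{BJV} N. Boros, P. Janakiraman, A. Volberg, \emph{Perturbation of Burkholder's martingale transform and Monge--Amp\`ere equation}, arXiv:1102.3905.

\bibitem{BSV} N. Boros, L. Sz\'ekelyhidi Jr., A. Volberg, \emph{Laminates meet Burkholder functions}, arXiv:1109.4865.

\bibitem{Bu1} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. 12 (1984).

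\bibitem{Bu2} D. L. Burkholder, \emph{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque 157--158 (1988).

\bibitem{Ch} K. P. Choi, \emph{A sharp inequality for martingale transforms and the unconditional basis constant of a monotone basis in $L^p(0,1)$}, Trans. Amer. Math. Soc. 330 (1992), 509--529.

\bibitem{Fa} D. Faraco, \emph{Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).

\bibitem{GMS} S. Geiss, S. Montgomery-Smith, E. Saksman, \emph{On singular integral and martingale transforms}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{Gu} A. Guerra, \emph{Quasiconvexity of the Burkholder function on symmetric matrices}, arXiv:2608.23388.

\bibitem{GK} A. Guerra, J. Kristensen, \emph{Automatic quasiconvexity of homogeneous isotropic rank-one convex integrands}, arXiv:2112.10563.

\bibitem{HKV} B. Hollenbeck, N. J. Kalton, I. E. Verbitsky, \emph{Best constants for some operators associated with the Fourier and Hilbert transforms}, Studia Math. 157 (2003).

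\bibitem{Iv} P. Ivanisvili, \emph{Inequality for Burkholder's martingale transform}, Anal. PDE 8 (2015), 765--806.

\bibitem{Ki} B. Kirchheim, \emph{Rigidity and geometry of microstructures}, Habilitation thesis, Universit\"at Leipzig, 2003.

\bibitem{KMS} B. Kirchheim, S. M\"uller, V. \v Sver\'ak, \emph{Studying nonlinear PDE by geometry in matrix space}, in: Geometric Analysis and Nonlinear Partial Differential Equations, Springer, 2003.

\bibitem{MS} S. M\"uller, V. \v Sver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. 157 (2003).

\bibitem{NV} F. Nazarov, A. Volberg, \emph{Heat extension of the Beurling operator and estimates for its norm}, St. Petersburg Math. J. 15 (2004).

\bibitem{Pi} S. K. Pichorides, \emph{On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov}, Studia Math. 44 (1972).

\bibitem{St} M. Strzelecki, \emph{The $L^p$-norms of the Beurling--Ahlfors transform on radial functions}, Ann. Acad. Sci. Fenn. Math. 42 (2017).

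\bibitem{Wa} G. Wang, \emph{Differential subordination and strong differential subordination for continuous-time martingales and related sharp inequalities}, Ann. Probab. 23 (1995).

\end{thebibliography}

\end{document}
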